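\documentclass[leqno]{article}

\title{A short proof of the theorems on simultaneous approximation by Bernstein polynomials with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\begin{document}

\maketitle

\begin{abstract}
Draganov estimated the rate at which the derivatives of the Bernstein polynomials with rounded coefficients approximate the derivatives of a function, and showed that his conditions at the endpoints are necessary. We give short proofs of both results, starting from the definitions. The two kinds of rounding are treated together. The direct estimates need neither $K$-functionals nor earlier theorems on simultaneous approximation, and the necessity needs no induction. One term in the estimates and one hypothesis in the necessity theorems turn out to be redundant.
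\end{abstract}

\noindent
{\footnotesize {\sl AMS} {\it classification}: 41A10, 41A25, 41A28, 41A29, 41A36.}

\section{Main results}

Let $f\in C[0,1]$ and $n\in\N_+$. The $n$th Bernstein polynomial of $f$ is
\[
B_nf(x):=\sum_{k=0}^n f\left(\frac kn\right)p_{n,k}(x),\qquad p_{n,k}(x):=\binom nk x^k(1-x)^{n-k}.
\]
We write $\|\cdot\|$ for the uniform norm on $[0,1]$, and put $\varphi(x):=\sqrt{x(1-x)}$ and $\delta_h^2f(x):=f(x+h)-2f(x)+f(x-h)$. Smoothness is measured by the modulus of continuity and by the Ditzian--Totik modulus \cite{DT},
\begin{align*}
\omega_1(f,t)&:=\sup\{|f(x)-f(y)|:\ x,y\in[0,1],\ |x-y|\le t\},\\
\omega_\varphi^2(f,t)&:=\sup\{|\delta_h^2f(x)|:\ x\pm h\in[0,1],\ 0<h\le t\varphi(x)\}.
\end{align*}
The classical direct estimate for $B_n$ (see \cite[Chapter 10, (7.3)]{DL}) reads
\begin{equation}\label{classical}
\|B_nf-f\|\le c\,\omega_\varphi^2(f,n^{-1/2}).
\end{equation}
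Throughout, $c$ stands for positive constants that depend at most on the order $s$ of the derivative under consideration.

Rounding the numbers $f(k/n)\binom nk$ produces two polynomials with integer coefficients,
\begin{align*}
\widetilde B_n(f)(x)&:=\sum_{k=0}^n\left[f\left(\frac kn\right)\binom nk\right]x^k(1-x)^{n-k},\\
\widehat B_n(f)(x)&:=\sum_{k=0}^n\la f\left(\frac kn\right)\binom nk\ra x^k(1-x)^{n-k}.
\end{align*}
Here $[\alpha]$ is the floor of $\alpha$ and $\la\alpha\ra$ is an integer nearest to $\alpha$. Ties may be broken arbitrarily, and differently for different $n$ and $k$. The first polynomial is due to Kantorovich \cite{Ka}. Draganov \cite{Dr19} considered both and determined when their $s$th derivatives converge uniformly to $f^{(s)}$. His conditions are
\begin{equation}\label{A}
f(0),f(1),f'(0),f'(1)\in\Z,\qquad f^{(i)}(0)=f^{(i)}(1)=0,\quad i=2,\dots,s,
\end{equation}
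and, for $\widetilde B_n$ only,
\begin{equation}\label{B}
f\left(\frac kn\right)\ge f(0)+\frac kn f'(0),\quad
f\left(1-\frac kn\right)\ge f(1)-\frac kn f'(1),\quad k=1,\dots,s.
\end{equation}
We will prove the following two estimates.

\begin{thm}\label{thm1}
Let $s\in\N_+$ and let $f\in C^s[0,1]$ satisfy \eqref{A}. For every $n\ge s$ for which \eqref{B} holds,
\[
\|(\widetilde B_n(f))^{(s)}-f^{(s)}\|\le c\left(\omega_\varphi^2(f^{(s)},n^{-1/2})+\omega_1(f^{(s)},n^{-1})+\frac1n\right).
\]
\end{thm}

\begin{thm}\label{thm2}
Let $s\in\N_+$ and let $f\in C^s[0,1]$ satisfy \eqref{A}. For every $n\in\N_+$,
\[
\|(\widehat B_n(f))^{(s)}-f^{(s)}\|\le c\left(\omega_\varphi^2(f^{(s)},n^{-1/2})+\omega_1(f^{(s)},n^{-1})+\frac1n\right).
\]
\end{thm}

These statements contain \cite[Theorems 1.1 and 1.2]{Dr19}, where the right-hand side has the further term $\|f^{(s)}\|/n$ when $s\ge2$. The conditions are also necessary \cite[Theorems 3.1 and 3.2]{Dr19}. We prove this in Section~3, without the hypothesis made there that the polynomials themselves converge to $f$.

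Let us say what we take from earlier work and where the proof becomes simpler.

Draganov derives the estimates from \cite[Corollary 1.6]{Dr15}, a special case of his characterization of weighted simultaneous approximation in $L_p$. We do not use that theory. Instead we compare $(B_nf)^{(s)}$ with $B_n(f^{(s)})$ by the mean value theorem. Acu and Ra\c sa \cite[Theorem 2.1]{AR} made this comparison with $B_{n-s}(f^{(s)})$, and Proposition~\ref{commute} is a small variant of their result that keeps the degree $n$.

For the rounding errors we keep Draganov's division of the indices into three ranges and his observation \eqref{integer}. His separate arguments for the two roundings are replaced by the single inequality \eqref{nearest}.

His proof of necessity consists of two inductions on $s$, one for each rounding, with explicit evaluation of coefficients and limits. From the second of them we take the substitution $x=y/n$. The computations are replaced by a linear independence argument, which serves both roundings and all $s$ at once.

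Finally, so that nothing rests on a citation, we include a short proof of \eqref{classical}. A reader who accepts that textbook inequality can skip it. A proof without $K$-functionals is also given by P\u alt\u anea \cite{Pa}. Ours combines familiar devices: the comparison function $x\log x+(1-x)\log(1-x)$ (cf.\ \cite{BL}), the maximum argument for second differences (cf.\ \cite{Wh}), and a supporting line for an approximately convex function (cf.\ \cite{HU}).

For approximation by polynomials with integer coefficients in general, see \cite{Fe}. Converse estimates for $\widetilde B_n$ and $\widehat B_n$ are given in \cite{DrConv} and are not considered here.

\section{Proof of the direct estimates}

Let $Q_n$ denote either $\widetilde B_n(f)$ or $\widehat B_n(f)$. Write
\[
Q_n=\sum_{k=0}^n b_n(k)\,p_{n,k},\qquad e_n(k):=f\left(\frac kn\right)-b_n(k),
\]
and
\[
D_n:=B_nf-Q_n=\sum_{k=0}^n e_n(k)\,p_{n,k}.
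\]
By the definition of $Q_n$,
\begin{equation}\label{trivial}
\binom nk b_n(k)\in\Z,\qquad |e_n(k)|\le\binom nk^{-1}.
\end{equation}
Let $\ell(x):=f(0)+xf'(0)$. Since $\frac kn\binom nk$ is an integer,
\begin{equation}\label{integer}
\binom nk\,\ell\left(\frac kn\right)\in\Z\quad\text{whenever } f(0),f'(0)\in\Z.
\end{equation}
Put $\Delta a_k:=a_{k+1}-a_k$. Repeated use of $p_{n,k}'=n(p_{n-1,k-1}-p_{n-1,k})$ gives the standard formula
\begin{equation}\label{deriv}
\Bigl(\sum_{k=0}^n a_k\,p_{n,k}\Bigr)^{(s)}=\frac{n!}{(n-s)!}\sum_{k=0}^{n-s}\Delta^sa_k\;p_{n-s,k},\qquad n\ge s.
\end{equation}
We will also use that $\omega_1(g,rt)\le r\,\omega_1(g,t)$ for $r\in\N_+$.

We pass from $Q_n^{(s)}$ to $f^{(s)}$ in three steps, through $(B_nf)^{(s)}$ and $B_n(f^{(s)})$.

\begin{prop}\label{round}
Let $f\in C^s[0,1]$ satisfy \eqref{A}, and let $n\ge s\ge1$. If $Q_n=\widetilde B_n(f)$, assume \eqref{B} too. Then
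\[
\|Q_n^{(s)}-(B_nf)^{(s)}\|\le c\left(\omega_1(f^{(s)},n^{-1})+\frac1n\right).
\]
\end{prop}

\begin{prop}\label{commute}
For all $f\in C^s[0,1]$ and $n\ge s\ge1$,
\[
\|(B_nf)^{(s)}-B_n(f^{(s)})\|\le s\,\omega_1(f^{(s)},n^{-1})+\frac{s(s-1)}{2n}\,\|f^{(s)}\|.
\]
\end{prop}

\begin{prop}\label{direct}
For all $g\in C[0,1]$ and $n\in\N_+$,
\[
\|B_ng-g\|\le2\,\omega_\varphi^2(g,n^{-1/2}).
\]
\end{prop}

Theorems \ref{thm1} and \ref{thm2} follow at once. For $n\ge s$, add the three inequalities, with $g=f^{(s)}$. The term containing $\|f^{(s)}\|$ vanishes if $s=1$. If $s\ge2$, then $f^{(s)}(0)=0$, so that
\begin{equation}\label{absorb}
\|f^{(s)}\|\le n\,\omega_1(f^{(s)},n^{-1}),
\end{equation}
and the term is absorbed. If $n<s$, which can happen only in Theorem~\ref{thm2}, then $s\ge2$ and $Q_n^{(s)}=0$, and \eqref{absorb} alone gives the estimate.

It remains to prove the propositions.

\begin{proof}[Proof of Proposition~\ref{round}]
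By \eqref{deriv}, $\|D_n^{(s)}\|\le(2n)^s\max_k|e_n(k)|$. If $s<k<n-s$, then \eqref{trivial} gives $|e_n(k)|\le\binom n{s+1}^{-1}\le c\,n^{-s-1}$.

Let $k\le s$. No integer is closer to a number $\alpha$ than $\la\alpha\ra$, and no integer $m\le\alpha$ is closer to it than $[\alpha]$. Take $\alpha=\binom nk f(k/n)$ and let $m$ be the integer in \eqref{integer}. In the case of the floor, $m\le\alpha$ by \eqref{B} (and $m=\alpha$ if $k=0$). Hence, for both roundings,
\begin{equation}\label{nearest}
|e_n(k)|\le\left|f\left(\frac kn\right)-\ell\left(\frac kn\right)\right|.
\end{equation}
By \eqref{A}, $\ell$ is the Taylor polynomial of $f$ of order $s$ at $0$. So, for some $\xi\in[0,s/n]$, the right-hand side equals
\[
\frac1{s!}\left(\frac kn\right)^s|f^{(s)}(\xi)-f^{(s)}(0)|\le c\,n^{-s}\,\omega_1(f^{(s)},n^{-1}).
\]
The same argument for $f(1-x)$ covers $k\ge n-s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{commute}]
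Put $g:=f^{(s)}$ and $a_k:=f(k/n)$. By the mean value theorem for finite differences, $n^s\Delta^sa_k=g(\xi_k)$ with $\xi_k\in[k/n,(k+s)/n]$. Vandermonde's identity gives $p_{n,m}=\sum_{k+j=m}p_{n-s,k}\,p_{s,j}$. Together with \eqref{deriv}, this yields
\[
(B_nf)^{(s)}-B_ng=\sum_{k=0}^{n-s}\sum_{j=0}^s\left(\lambda\,g(\xi_k)-g\left(\frac{k+j}n\right)\right)p_{n-s,k}\,p_{s,j},
\]
where $\lambda:=\prod_{i=0}^{s-1}(1-i/n)$. The weights $p_{n-s,k}\,p_{s,j}$ are non-negative and have sum $1$. Each coefficient is at most $\omega_1(g,s/n)+(1-\lambda)\|g\|$ in absolute value, and $0\le1-\lambda\le\sum_{i<s}i/n=s(s-1)/(2n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{direct}]
Fix $\Omega>\omega_\varphi^2(g,n^{-1/2})$ and put
\[
G(u):=u\log u+(1-u)\log(1-u),\qquad F:=g+n\Omega G,
\]
with $G(0)=G(1)=0$. Since $G''=\varphi^{-2}$ is convex, $\delta_h^2G(u)\ge h^2/\varphi^2(u)$.

We claim that $F$ exceeds none of its chords by more than $\Omega$. Let $L$ be the linear function that agrees with $F$ at $a$ and $b$, where $0\le a<b\le1$. Suppose that $F-L$ attains a positive maximum $M$ on $[a,b]$ at $u$. For $h:=\min\{u-a,\,b-u,\,n^{-1/2}\varphi(u)\}$ we have
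\[
0\ge\delta_h^2(F-L)(u)=\delta_h^2F(u)>-\Omega+n\Omega\,\frac{h^2}{\varphi^2(u)}.
\]
This rules out $h=n^{-1/2}\varphi(u)$. So one of the points $u\pm h$ is $a$ or $b$, whence $-M\ge\delta_h^2(F-L)(u)>-\Omega$. The claim is proved.

Fix $x\in(0,1)$ and put $v:=F(x)-\Omega$. By the claim,
\[
\frac{v-F(a)}{x-a}\le\frac{F(b)-v}{b-x}\qquad\text{for all } 0\le a<x<b\le1.
\]
If $\mu$ is the supremum of the left-hand side, then $F(u)\ge v+\mu(u-x)$ on $[0,1]$. The operator $B_n$ is positive and reproduces linear functions. Hence $B_nF(x)\ge v$, that is,
\[
g(x)-B_ng(x)\le\Omega+n\Omega\bigl(B_nG(x)-G(x)\bigr).
\]
The inequality $\log z\le z-1$ gives
\[
G(u)-G(x)-G'(x)(u-x)=u\log\frac ux+(1-u)\log\frac{1-u}{1-x}\le\frac{(u-x)^2}{\varphi^2(x)}.
\]
As $\sum_k(k/n-x)^2p_{n,k}(x)=\varphi^2(x)/n$, it follows that $B_nG(x)-G(x)\le1/n$. Thus $g(x)-B_ng(x)\le2\Omega$. Apply this to $-g$ as well, and let $\Omega$ decrease to $\omega_\varphi^2(g,n^{-1/2})$.
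\end{proof}

\section{Necessity of the assumptions in Theorems \ref{thm1} and \ref{thm2}}

We keep the notation of Section~2. One statement covers both roundings.

\begin{thm}\label{nec}
Let $s\in\N_+$ and $f\in C^s[0,1]$. If $\|Q_n^{(s)}-f^{(s)}\|\to0$ as $n\to\infty$, then \eqref{A} holds. If, in addition, $Q_n=\widetilde B_n(f)$, then \eqref{B} holds for all large $n$.
\end{thm}

The proof rests on a converse of the bound $\|D_n^{(s)}\|\le(2n)^s\max_k|e_n(k)|$ used above. It needs no assumption on $f$.

\begin{lem}\label{converse}
Let $s\in\N_+$. For all sufficiently large $n$,
\[
n^s|e_n(k)|\le c\left(\|D_n^{(s)}\|+\frac1n\right),\qquad k=0,\dots,s.
\]
\end{lem}

\begin{proof}
Let $T_n$ be the Taylor polynomial of $D_n$ of order $s-1$ at $0$. For $0\le x\le1/n\le1/2$ we have $|D_n(x)-T_n(x)|\le n^{-s}\|D_n^{(s)}\|$ and, by \eqref{trivial},
\[
\sum_{k>s}|e_n(k)|\,p_{n,k}(x)\le\sum_{k>s}x^k\le2n^{-s-1}.
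\]
Therefore
\begin{equation}\label{scaled}
\left|\sum_{k=0}^se_n(k)\,p_{n,k}\left(\frac yn\right)-T_n\left(\frac yn\right)\right|\le n^{-s}\left(\|D_n^{(s)}\|+\frac2n\right),\quad y\in[0,1].
\end{equation}
The expression on the left is a linear combination of the functions $p_{n,k}(y/n)$, $0\le k\le s$, and $y^j$, $0\le j<s$. As $n\to\infty$, these converge uniformly on $[0,1]$ to $y^ke^{-y}/k!$ and $y^j$.

The limit functions are linearly independent. Indeed, if $q(y)e^{-y}=r(y)$ on $[0,1]$ with polynomials $q$ and $r$, then the identity holds on $\R$, and letting $y\to+\infty$ gives $r=0$ and then $q=0$. So there is $\gamma=\gamma(s)>0$ such that the norm of any linear combination of them is at least $2\gamma$ times the sum of the absolute values of its coefficients. For large $n$ each $p_{n,k}(y/n)$ is within $\gamma$ of its limit, so the same bound holds before the passage to the limit, with $\gamma$ in place of $2\gamma$. Now \eqref{scaled} gives the assertion.
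\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
By symmetry it is enough to consider the endpoint $0$. Propositions \ref{commute} and \ref{direct} show that $\|(B_nf)^{(s)}-f^{(s)}\|\to0$. Hence $\|D_n^{(s)}\|\to0$, and Lemma~\ref{converse} gives
\begin{equation}\label{small}
e_n(k)=o(n^{-s}),\qquad k=0,\dots,s.
\end{equation}

For $k=0$ this shows that the integers $b_n(0)$ tend to $f(0)$, so $f(0)\in\Z$. For $k=1$ it shows that the integers
\[
nb_n(1)-nf(0)=n\left(f\left(\frac1n\right)-f(0)\right)-ne_n(1)
\]
tend to $f'(0)$. So $f'(0)\in\Z$, and $b_n(1)=\ell(1/n)$ for large $n$. Consequently $f(1/n)-\ell(1/n)=e_n(1)=o(n^{-s})$, and Taylor's formula forces $f^{(i)}(0)=0$ for $i=2,\dots,s$. This proves \eqref{A}.

Let $1\le k\le s$. Taylor's formula now gives $f(k/n)-\ell(k/n)=o(n^{-s})$. By \eqref{trivial}, \eqref{integer} and \eqref{small}, the number $\binom nk\bigl(b_n(k)-\ell(k/n)\bigr)$ is an integer that tends to $0$. Hence $b_n(k)=\ell(k/n)$ for large $n$. If $Q_n=\widetilde B_n(f)$, then $f(k/n)\ge b_n(k)$, and \eqref{B} follows.
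\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
A. M. Acu, I. Ra\c sa, Estimates for the differences of positive linear operators and their derivatives, 2018, arXiv:1810.08839.

\bibitem{BL}
H. Berens, G. G. Lorentz, Inverse theorems for Bernstein polynomials, Indiana Univ. Math. J. 21 (1972), 693--708.

\bibitem{DL}
R. A. DeVore, G. G. Lorentz, Constructive Approximation, Springer-Verlag, Berlin, 1993.

\bibitem{DT}
Z. Ditzian, V. Totik, Moduli of Smoothness, Springer-Verlag, New York, 1987.

\bibitem{Dr15}
B. R. Draganov, Strong estimates of the weighted simultaneous approximation by the Bernstein and Kantorovich operators and their iterated Boolean sums, J. Approx. Theory 200 (2015), 92--135.

\bibitem{Dr19}
B. R. Draganov, Simultaneous approximation by Bernstein polynomials with integer coefficients, J. Approx. Theory 237 (2019), 1--16; arXiv:1804.08248.

\bibitem{DrConv}
B. R. Draganov, Converse estimates for the simultaneous approximation by Bernstein polynomials with integer coefficients, 2019, arXiv:1904.09417.

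\bibitem{Fe}
Le Baron O. Ferguson, Approximation by Polynomials with Integral Coefficients, Mathematical Surveys 17, American Mathematical Society, 1980.

\bibitem{HU}
D. H. Hyers, S. M. Ulam, Approximately convex functions, Proc. Amer. Math. Soc. 3 (1952), 821--828.

\bibitem{Ka}
L. V. Kantorovich, Some remarks on the approximation of functions by means of polynomials with integer coefficients, Izv. Akad. Nauk SSSR, Ser. Mat. 9 (1931), 1163--1168 (in Russian).

\bibitem{Pa}
R. P\u alt\u anea, Approximation Theory Using Positive Linear Operators, Birkh\"auser, Boston, 2004.

\bibitem{Wh}
H. Whitney, On functions with bounded $n$th differences, J. Math. Pures Appl. (9) 36 (1957), 67--95.

\end{thebibliography}

\end{document}
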